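\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ho}{\left(\partial_t-\Delta\right)}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\e}{\epsilon}
\newcommand{\n}{\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GG}{G}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
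\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}

\title{Hypersymplectic flow of generalised K\"ahler triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the hypersymplectic flow on a closed 4-manifold exists for all time and converges exponentially to a hyperk\"ahler triple whenever the wedge products of the initial forms span a space of dimension at most two. This covers every non-degenerate generalised K\"ahler structure, with no symmetry or smallness assumption, and gives the corresponding convergence for the $\GG_2$-Laplacian flow. For arbitrary initial data we prove a time-independent bound on the matrix of wedge products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

A \emph{hypersymplectic structure} on an oriented 4-manifold is a triple of closed 2-forms which, at each point, span a 3-dimensional space on which the wedge product is positive definite. Donaldson \cite{Don} conjectured that on a closed manifold such a triple can be deformed, in its cohomology class, to a hyperk\"ahler one. Fine and Yao \cite{FY1} introduced the \emph{hypersymplectic flow} as a canonical way to carry out the deformation. A proof of Donaldson's conjecture has recently appeared \cite{OAI}, but the question for the flow is open: does it exist for all time, and does it converge? The flow is a reduction of Bryant's $\GG_2$-Laplacian flow \cite{Bryant}, so this is also a basic test of whether that flow finds torsion-free $\GG_2$-structures where they are known to exist.

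For large initial data, a positive answer has been available in two situations: on the 4-torus with $T^3$-symmetry \cite{HWY,FHY}, and for K\"ahler triples, where the flow reduces to a complex Monge--Amp\`ere equation \cite{PS}. In this article we identify a class of triples which is preserved by the flow and which consists of the K\"ahler triples together with all non-degenerate \emph{generalised} K\"ahler structures. We answer both questions positively on this class. To our knowledge this is the first convergence theorem for large data which are neither K\"ahler nor symmetric. We do not settle the problem for arbitrary triples, for which we obtain only a zeroth order estimate.

\subsection{Main results}
Let $X$ be a closed connected oriented 4-manifold and let $\uo=(\omega_1,\omega_2,\omega_3)$ be hypersymplectic. There is a unique positive 4-form $\mu$ such that
\[
\omega_i\wedge\omega_j=2Q_{ij}\,\mu,\qquad \det Q=1,
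\]
and a unique metric $g$ with volume form $\mu$ for which the $\omega_i$ are self-dual. We call $\uo$ \emph{hyperk\"ahler} if $Q$ is constant; in this case the $\omega_i$ are parallel. The hypersymplectic flow is
\begin{equation}\label{flow}
\partial_t\omega_i=d\tau_i,\qquad \tau_i=Q_{ij}\,d^*(Q^{jk}\omega_k).
\end{equation}

Fine and Yao proved short-time existence and uniqueness, and showed that a solution continues while its torsion is bounded \cite{FY1}. In \cite{FY2} they obtained long-time existence when $Q$ is initially close to the identity, and convergence under further geometric bounds assumed along the flow.

\subsubsection*{Pencils} Our class of initial data is defined by linear algebra.

\begin{definition}\label{def:pencil}
A hypersymplectic structure is \emph{of pencil type} if $Q$ takes its values in a fixed 2-dimensional linear subspace $\cP$ of the symmetric $3\times3$ matrices. Equivalently, the six 4-forms $\omega_i\wedge\omega_j$ span a real vector space of dimension at most two.
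\end{definition}

Up to a constant change of basis there are two kinds of such triples (see \S\ref{ss:pencils}).

\begin{example}[K\"ahler triples]\label{ex:K}
If $\omega$ is a K\"ahler form and $\Omega$ is a holomorphic symplectic form on a complex surface, then $(\omega,\operatorname{Re}\Omega,\operatorname{Im}\Omega)$ is of pencil type.
\end{example}

\begin{example}[Generalised K\"ahler triples]\label{ex:GK}
By \cite[Theorem 2]{AGG} (see also \cite[\S2.4]{AS}), a non-degenerate generalised K\"ahler structure in dimension four amounts to closed 2-forms $\sigma,\psi_+,\psi_-$ with
\[
\psi_\pm^2=\sigma^2>0,\qquad \sigma\wedge\psi_\pm=0,\qquad \psi_+\wedge\psi_-=p\,\sigma^2,
\]
for a function $p:X\to(-1,1)$. The triple $(\sigma,\psi_+,\psi_-)$ is of pencil type.
\end{example}

Generalised K\"ahler triples are plentiful. As Joyce observed (see \cite{AGG}), one may replace $\psi_-$ by its pull-back under any symplectomorphism of $\sigma$, as long as the new function $p$ has $|p|<1$. Starting from a hyperk\"ahler K3 surface, this produces infinite-dimensional families with no continuous symmetry. The function $p$ need not be close to a constant. For instance, on $T^4$ the forms $A_i\,dx_0\wedge dx_i+dx_j\wedge dx_k$, with $(i,j,k)$ cyclic and $A=(1+p,1,1-p)$, are of pencil type for every smooth function $p(x_0)$ with $|p|<1$.

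\begin{theorem}\label{thm:main}
The hypersymplectic flow starting at a triple of pencil type exists for all $t\geq0$, remains of pencil type, and converges smoothly and exponentially fast to a cohomologous hyperk\"ahler triple.
\end{theorem}

\noindent A more detailed statement is Theorem \ref{thm:precise}. No diffeomorphisms are needed for the convergence. The case of Example \ref{ex:K} is due to Picard and Suan \cite{PS}; the new case is Example \ref{ex:GK}.

The proof rests on the fact that, for a triple of pencil type, $Q$ is a function of a single solution $u$ of the heat equation. The metric is in general not a supersolution of Ricci flow, but it is one in the direction of $\n u$, and this gives $|du|^2\leq C/t$.

\begin{remark}
The closest precedent is the generalised K\"ahler--Ricci flow. Streets \cite{St1} and Apostolov--Streets \cite{AS} showed that its Ricci potential solves the heat equation and satisfies a gradient estimate, and they deduced long-time existence and weak convergence. Smooth convergence has since been proved by Streets \cite{St2}. That flow is a different equation from \eqref{flow}, already for K\"ahler data, and we use none of these results. In view of \cite{OAI,St2}, what is new in Theorem \ref{thm:main} is the behaviour of \eqref{flow}, and not the existence of a hyperk\"ahler triple in the given class.
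\end{remark}

\subsubsection*{Arbitrary initial data}
In \cite{FY1,FY2} the growth of $\tr Q$ along a general solution is estimated in terms of the torsion. In fact no control of the torsion is needed.

\begin{proposition}\label{prop:Q}
Along any solution of \eqref{flow} on $X$, the function $\max_X Q(e,e)$ is non-increasing for each $e\in\R^3$. In particular, if $Q\leq\lambda I$ initially then $\lambda^{-2}I\leq Q\leq\lambda I$ for as long as the solution exists.
\end{proposition}

\subsection{Application to the $\GG_2$-Laplacian flow}
Let $\theta^1,\theta^2,\theta^3$ be coordinates on $T^3$. After changing the sign of $\omega_1$ if necessary, the 3-form
\begin{equation}\label{phi}
\phi=d\theta^1\wedge d\theta^2\wedge d\theta^3-d\theta^i\wedge\omega_i
\end{equation}
is a closed $\GG_2$-structure on $X\times T^3$, with metric $g_\phi=g+Q_{ij}\,d\theta^id\theta^j$. The Laplacian flow $\partial_t\phi=\Delta_\phi\phi$ preserves the form \eqref{phi} and is equivalent to \eqref{flow}; see \cite[\S2]{FY1}. Theorem \ref{thm:main} therefore has the following consequence.

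\begin{cor}
If $\uo$ is of pencil type, the $\GG_2$-Laplacian flow starting at \eqref{phi} exists for all time and converges smoothly to a cohomologous torsion-free $\GG_2$-structure.
\end{cor}

\subsection{Summary}
Sections \ref{s:prelim}--\ref{s:integral} contain the a priori estimates.
\begin{itemize}
\item Section \ref{s:prelim} fixes notation and puts pencils in a normal form.
\item Section \ref{s:evol} proves Proposition \ref{prop:Q}, shows that pencils are preserved, and bounds $du$ and $\Delta u$ pointwise.
\item Section \ref{s:integral} shows that the Ricci curvature tends to zero in $L^4$.
\end{itemize}
The remainder of the article proves Theorem \ref{thm:main}.
\begin{itemize}
\item In Section \ref{s:main} we rule out collapse using a complex structure which the flow preserves up to diffeomorphism. We then bound the curvature and prove convergence.
\item Appendix \ref{app} derives the evolution equations for $Q$ and $g$.
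\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Basic notation}
Norms, covariant derivatives and $\Delta=\tr\n^2$ refer to $g(t)$, and $\|\cdot\|_p$ is the $L^p$ norm on $(X,g(t))$. We write $Q^{ij}$ for the entries of $Q^{-1}$. Indices $i,j,k$ run from $1$ to $3$. Repeated indices are summed, except in formulae involving the functions $q_i,b_i$ below, where sums are written out.

For a 1-form $\xi$ let $E_i\xi=*(\xi\wedge\omega_i)=\iota_{\xi^\sharp}\omega_i$. Then
\begin{equation}\label{E}
\ip{E_i\xi}{\xi}=0,\qquad \ip{E_i\xi}{E_j\xi}=Q_{ij}|\xi|^2.
\end{equation}
At a point where $Q=I$, the $E_i$ are anticommuting orthogonal complex structures. Since the $\omega_i$ are closed and self-dual,
\begin{equation}\label{tau}
\tau_i=Q^{jk}E_k(dQ_{ij}).
\end{equation}
A constant $A\in\SL(3,\R)$ acts by $\uo\mapsto A\uo$. This action fixes $g$, sends $Q$ to $AQA^T$, and commutes with the flow.

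\subsection{Flow quantities}
Let $\cT=Q^{ij}\ip{\tau_i}{\tau_j}$. Along \eqref{flow} we have
\begin{gather}
\ho Q=N-\tfrac13\cT Q,\qquad N_{ij}=\ip{\tau_i}{\tau_j}-Q^{kl}\ip{dQ_{ik}}{dQ_{lj}},\label{evolQ}\\
\partial_tg=-2\Ric+P,\label{evolg}\\
P=\tfrac12\tr(Q^{-1}dQ\otimes Q^{-1}dQ)+Q^{ij}\tau_i\otimes\tau_j-\tfrac13\cT g,\label{P}
\end{gather}
and $\partial_t\mu=\frac13\cT\mu$; see Appendix \ref{app}. Since $\tr Q\geq3$, the volume $\cV(t)$ satisfies
\begin{equation}\label{vol}
\cV(0)\leq\cV(t)\leq\tfrac16\int_X\omega_i\wedge\omega_i,
\end{equation}
and the right-hand side does not depend on $t$.

We shall use the following extension theorem.

\begin{theorem}[{\cite[Theorem 1.3]{FY1}}]\label{FY}
A solution of \eqref{flow} on $X\times[0,s)$, with $s<\infty$ and $\cT$ bounded, extends beyond time $s$.
\end{theorem}

\subsection{Pencils}\label{ss:pencils}
The plane $\cP$ in Definition \ref{def:pencil} contains a positive definite matrix, so it can be diagonalised by an element of $\SL(3,\R)$. We therefore assume that
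\[
\cP=\Big\{\diag(q_1,q_2,q_3):\ \sum c_iq_i=0\Big\},
\]
where the constants $c_i$ include a positive and a negative number. If some $c_i$ vanishes, rescaling and reordering the forms turns the relation into $q_2=q_3$, which is Example \ref{ex:K}. Otherwise it becomes $q_1+q_3=2q_2$, which is Example \ref{ex:GK} with $\sigma=\omega_2$ and $\psi_\pm=(\omega_1\pm\omega_3)/\sqrt2$. The proofs below treat both cases together.

The positive definite elements of $\cP$ with determinant one form an arc transverse to the rays through the origin. We parametrise it as $q(u)$, for $u$ in an open interval, so that $q\wedge q'$ is a non-zero constant in $\Lambda^2\cP$. Then
\begin{equation}\label{param}
q\text{ and }q'\text{ are linearly independent},\qquad q''\text{ is a multiple of }q.
\end{equation}
We set $b_i=q_i'/q_i$. The function $|b|^2=\sum b_i^2$ is positive.

\section{Evolution equations}\label{s:evol}

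\subsection{$C^0$ quantities}
We begin with the estimate which holds for all solutions.

\begin{proof}[Proof of Proposition \ref{prop:Q}]
By the maximum principle, it suffices to show that $\ho Q(e,e)\leq0$ at every spatial critical point of $Q(e,e)$. Acting by $\SL(3,\R)$ and rescaling $e$, we may suppose that $Q=I$ at the point and that $e=(1,0,0)$.

By \eqref{tau}, $E_i\tau_i=E_iE_j\,dQ_{ij}=-d\tr Q=0$ at the point, because $\det Q=1$. Hence $|\tau_1|\leq|\tau_2|+|\tau_3|$, and so $\cT\geq\frac32|\tau_1|^2$. As $dQ_{11}=0$, we also have $|\tau_1|^2\leq2|dQ_{12}|^2+2|dQ_{13}|^2$. Now \eqref{evolQ} gives
\[
\ho Q_{11}=|\tau_1|^2-|dQ_{12}|^2-|dQ_{13}|^2-\tfrac13\cT\leq\big(1-\tfrac12-\tfrac12\big)|\tau_1|^2=0.
\]
The lower bound on $Q$ follows from the upper bound and $\det Q=1$.
\end{proof}

From now on $\uo(t)$ is the maximal solution starting at a triple of pencil type.

\begin{lemma}\label{lem:preserved}
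We have $Q\in\cP$ and $N=0$ for as long as the solution exists.
\end{lemma}

\begin{proof}
By \eqref{tau}, $N$ is a quadratic expression in $dQ$ with smooth coefficients. It vanishes when $dQ=B\otimes\xi$ has rank one, since \eqref{E} and \eqref{tau} then give $\ip{\tau_i}{\tau_j}=(BQ^{-1}B)_{ij}|\xi|^2$.

Let $\pi$ be the orthogonal projection of the symmetric matrices onto $\cP^\perp$ and let $Z=\pi(Q)$. The form $dQ$ takes values in the hyperplane $T_Q=\{B:\tr(Q^{-1}B)=0\}$. This hyperplane contains no positive definite matrix, so $\cP\cap T_Q$ is a line depending smoothly on $Q$. The map $\pi$ is injective on the orthogonal complement of this line in $T_Q$. On a compact time interval we can therefore write $dQ=B\otimes\xi+\Theta$ with $|\Theta|\leq C|dZ|$. It follows that $|N|\leq C|dZ|$, and \eqref{evolQ} yields
\[
\ho|Z|^2\leq-2|dZ|^2+C|Z||dZ|\leq C'|Z|^2.
\]
As $Z=0$ initially, $Z$ vanishes identically, and so does $N$.
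\end{proof}

Thus $Q=\diag q(u)$ for a smooth function $u$ of space and time.

\begin{lemma}\label{lem:heat}
We have $\ho u=0$, $\tau_i=b_iE_i\,du$ and $\cT=|b|^2|du|^2$.
\end{lemma}

\begin{proof}
Equation \eqref{evolQ} reads $q'\ho u-q''|du|^2=-\frac13\cT q$, so the first claim follows from \eqref{param}. The other two follow from \eqref{E} and \eqref{tau}.
\end{proof}

By the maximum principle $u$ stays in a fixed compact interval. Every smooth function of $u$ is therefore bounded, and $|b|$ is bounded away from zero. From here on, $C$ and $c$ denote positive constants which depend only on $\uo(0)$. We write
\[
H=\n^2u,\qquad w=\Delta u,\qquad h=\partial_tg,\qquad \e=(1+t)^{-1/2}.
\]

\subsection{Gradient quantities}

\begin{lemma}\label{lem:grad}
We have
\begin{equation}\label{bochner}
\ho|du|^2=-2|H|^2-\tfrac16|b|^2|du|^4,
\end{equation}
and consequently $|du|\leq C\e$.
\end{lemma}

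\begin{proof}
The Bochner formula and \eqref{evolg} give $\ho|du|^2=-2|H|^2-P(\n u,\n u)$. By Lemma \ref{lem:heat},
\begin{equation}\label{Ppencil}
P=\tfrac12|b|^2du\otimes du+\sum q_i^{-1}b_i^2\,E_idu\otimes E_idu-\tfrac13|b|^2|du|^2g.
\end{equation}
Each $E_idu$ is orthogonal to $du$, so $P(\n u,\n u)=(\frac12-\frac13)|b|^2|du|^4$. This proves \eqref{bochner}. In particular $\ho|du|^2\leq-c|du|^4$, and we compare with a large multiple of $(1+t)^{-1}$.
\end{proof}

\subsection{Curvature quantities}

\begin{lemma}\label{lem:pointwise}
We have $|\n\omega_i|\leq C|du|$, and
\[
|P|\leq C|du|^2,\quad |\n P|\leq C|du|\big(|H|+|du|^2\big),\quad |h|+|\Ric|\leq C\big(|H|+|du|^2\big).
\]
\end{lemma}

\begin{proof}
The forms $\hat\omega_i=q_i^{-1/2}\omega_i$ are an orthogonal frame of $\Lambda^+$ of constant length, so $\n\hat\omega_i=\sum_ja_{ij}\otimes\hat\omega_j$ with $a_{ij}=-a_{ji}$. Hence
\[
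\sum_ja_{ij}\wedge\hat\omega_j=d\hat\omega_i=-\tfrac12b_i\,du\wedge\hat\omega_i.
\]
The left-hand side determines $a$; this is the familiar uniqueness of a torsion-free metric connection on $\Lambda^+$. So $|\n\omega_i|\leq C|du|$, and the bounds on $P$ follow from \eqref{Ppencil}.

Lemma \ref{lem:heat} now gives $|\partial_t\omega_i|\leq C(|H|+|du|^2)$. The metric is a smooth algebraic function of $\uo$, equivariant under changes of frame, and $Q$ lies in a compact set. Therefore $|h|\leq C|\partial_t\uo|$, and \eqref{evolg} bounds the Ricci tensor.
\end{proof}

The next estimate adapts Perelman's bound on the Laplacian of the Ricci potential along K\"ahler--Ricci flow \cite{ST}.

\begin{lemma}\label{lem:w}
There is a constant $C_0>0$ such that
\begin{equation}\label{evolw}
\big|\ho w\big|\leq C_0\big(|H|^2+|du|^4\big).
\end{equation}
Moreover $|w|\leq C\e^2$.
\end{lemma}

\begin{proof}
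Since $\partial_tu=w$, the formula for the variation of the Laplacian gives
\[
\ho w=-\ip{h}{H}-\ip{\dv h-\tfrac12d\tr h}{du}.
\]
By \eqref{evolg} and the contracted Bianchi identity, we may replace $h$ by $P$ in the last term. Lemma \ref{lem:pointwise} then gives \eqref{evolw}.

Let $f=\pm w+C_0|du|^2$. Using \eqref{bochner}, \eqref{evolw} and $4|H|^2\geq w^2$, we find
\[
\ho f\leq-C_0|H|^2+C_0|du|^4\leq-cf^2+C(1+t)^{-2}.
\]
For large $K$, the function $K(1+t)^{-1}$ is a supersolution of this inequality which exceeds $f$ at $t=0$. So $\pm w\leq f\leq K\e^2$.
\end{proof}

\section{Integral estimates}\label{s:integral}

We now show that the Ricci curvature decays in $L^4$. The scheme is that of Tian and Zhang \cite{TZ} for K\"ahler--Ricci flow. No Sobolev inequality is used, and we apply the volume bound \eqref{vol} without comment.

\begin{lemma}\label{lem:L2}
We have $\|H\|_2+\|h\|_2+\|\Ric\|_2\leq C\e^2$ and $\|\Rm\|_2\leq C$.
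\end{lemma}

\begin{proof}
The integrated Bochner formula and Lemmas \ref{lem:grad}--\ref{lem:w} give
\[
\|H\|_2^2=\|w\|_2^2-\int_X\Ric(\n u,\n u)\,\mu\leq C\e^4+C\e^2\|H\|_2.
\]
This bounds $H$, and hence $h$ and $\Ric$. In dimension four the Chern--Gauss--Bonnet formula gives $\|\Rm\|_2^2\leq C(|\chi(X)|+\|\Ric\|_2^2)$.
\end{proof}

\begin{lemma}\label{lem:L4}
Let $Y=\|dw\|_2^2$. Then $\|H\|_4^4\leq C\e^2(Y+\e^2)$.
\end{lemma}

\begin{proof}
Integration by parts gives
\[
\|H\|_4^4=-\int_X\ip{du}{\dv(|H|^2H)}\,\mu\leq C\e\|H\|_4^2\|\n H\|_2,
\]
so $\|H\|_4^2\leq C\e\|\n H\|_2$.

The Ricci identity gives $\n_aH_{bc}-\n_bH_{ac}=\Rm*du$ and $\dv H=dw+\Ric(\n u,\cdot)$, where $*$ denotes a contraction. Integrating by parts twice,
\[
\|\n H\|_2^2=\int_X\Big(\tfrac12|\n_aH_{bc}-\n_bH_{ac}|^2+|\dv H|^2+\Rm*H*H\Big)\mu.
\]
By Lemma \ref{lem:L2}, this is at most $2Y+C\e^2+C\|H\|_4^2\leq2Y+C\e^2+C\e\|\n H\|_2$. Thus $\|\n H\|_2^2\leq C(Y+\e^2)$, which proves the lemma.
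\end{proof}

\begin{proposition}\label{prop:Ric}
We have $\|\Ric\|_4\leq C\e$.
\end{proposition}

\begin{proof}
Differentiating $Y$ and using \eqref{evolw}, we obtain
\begin{align*}
Y'&\leq-2\int_X\Delta w\,\partial_tw\,\mu+C\int_X|h||dw|^2\mu\\
&\leq-\|\Delta w\|_2^2+C\big(\|H\|_4^4+\e^8\big)+C\e^2\|dw\|_4^2.
\end{align*}
Since $|w|\leq C\e^2$, the integration by parts in Lemma \ref{lem:L4}, applied to $dw$ in place of $H$, gives $\|dw\|_4^2\leq C\e^2\|\n^2w\|_2$. By the Bochner formula,
\[
\|\n^2w\|_2^2\leq\|\Delta w\|_2^2+\|\Ric\|_2\|dw\|_4^2\leq\|\Delta w\|_2^2+C\e^4\|\n^2w\|_2.
\]
So $\|dw\|_4^2\leq C\e^2(\|\Delta w\|_2+\e^4)$. With Lemma \ref{lem:L4} and Young's inequality, we arrive at
\[
Y'\leq-\tfrac12\|\Delta w\|_2^2+CY+C\e^4.
\]
Finally $Y\leq\|w\|_2\|\Delta w\|_2\leq C\e^2\|\Delta w\|_2$, so a further use of Young's inequality gives $Y'\leq-Y+C(1+t)^{-2}$. Hence $Y\leq C\e^4$, and Lemmas \ref{lem:pointwise} and \ref{lem:L4} finish the proof.
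\end{proof}

\section{Long-time existence and convergence}\label{s:main}

We first state the full result and deduce it from the propositions which make up the rest of this section.

\begin{theorem}\label{thm:precise}
Let $\uo(0)$ be of pencil type. The solution of \eqref{flow} exists on $[0,\infty)$ and $Q$ remains in the initial pencil. There is a hyperk\"ahler triple $\uo_\infty$, cohomologous to $\uo(0)$, and for each $k$ there are $C_k,\delta_k>0$, such that
\[
\|\uo(t)-\uo_\infty\|_{C^k(g_\infty)}\leq C_ke^{-\delta_kt}.
\]
The constant matrix $Q_\infty$ is proportional to $\big(\int_X\omega_i\wedge\omega_j\big)$.
\end{theorem}

\begin{proof}
The pencil is preserved by Lemma \ref{lem:preserved}. Lemmas \ref{lem:heat} and \ref{lem:grad} give $\cT\leq C(1+t)^{-1}$, so the solution exists for all time by Theorem \ref{FY}.

In Proposition \ref{prop:noncollapse} we show that the diameter is bounded and that the metrics do not collapse as $t\to\infty$. Proposition \ref{prop:curv} then bounds the curvature, and Proposition \ref{prop:conv} gives exponential convergence to a hyperk\"ahler triple. The classes $[\omega_i]$ are constant along \eqref{flow}, which identifies the class of the limit and the matrix $Q_\infty$.
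\end{proof}

\subsection{A fixed complex structure}
Choose $z\in\mathbb{C}^3$ with $z_i^2=c_i$, and let $\Omega=\sum z_i\omega_i$. Then
\begin{equation}\label{Omega}
\Omega\wedge\Omega=2\sum c_iq_i\,\mu=0,\qquad \Omega\wedge\overline\Omega=2\sum|c_i|q_i\,\mu.
\end{equation}
So $\Omega$ is a closed, nowhere vanishing, null self-dual form. It is therefore a holomorphic symplectic form for a $g$-orthogonal complex structure $J$.

The form $\omega_J=g(J\cdot,\cdot)$ spans the orthogonal complement of $\operatorname{Re}\Omega$ and $\operatorname{Im}\Omega$ in $\Lambda^+$, and $\omega_J^2=2\mu$. These conditions determine it up to a sign, which is constant by connectedness. Its coefficients in the frame $\omega_i$ are thus smooth functions of $u$ alone.

\begin{lemma}\label{lem:gauge}
There is a smooth isotopy $F_t$, with $F_0$ the identity, such that $F_t^*\Omega(t)=\Omega(0)$.
\end{lemma}

\begin{proof}
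By Lemma \ref{lem:heat}, $\partial_t\Omega=d(\iota_{\n u}\Omega')$, where $\Omega'=\sum z_ib_i\omega_i$. We have $\Omega'\wedge\Omega=2\sum c_iq_i'\,\mu=0$, so
\[
\Omega'=\alpha(u)\,\Omega+\beta(u)\,\omega_J
\]
for smooth complex-valued functions $\alpha$ and $\beta$. Now $\iota_{\n u}\omega_J=-du\circ J=i\,du-2i\,\partial u$, and $\beta(u)\,du$ is closed. Hence
\[
\partial_t\Omega=d\big(\alpha\,\iota_{\n u}\Omega-2i\beta\,\partial u\big).
\]
The form in brackets has type $(1,0)$, so it equals $\iota_V\Omega$ for a unique real vector field $V$. Thus $\partial_t\Omega=\mathcal{L}_V\Omega$, and we let $F_t$ be the flow of $-V$.
\end{proof}

We next use the cohomology class to control Lipschitz functions, in the spirit of the argument of Demailly, Peternell and Schneider \cite{DPS} for K\"ahler metrics.

\begin{lemma}\label{lem:poincare}
There is $C_1>0$ with the following property. For every $t$ and every function $v$ which is 1-Lipschitz for $g(t)$, there is $m\in\R$ with $\|v-m\|_1\leq C_1$.
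\end{lemma}

\begin{proof}
Pull everything back by $F_t$, and indicate time by a subscript. The cohomology classes are unchanged, and $\Omega$ and $J$ no longer depend on $t$. By \eqref{Omega}, $C^{-1}\mu_0\leq\mu_t\leq C\mu_0$.

Choose $e\in\R^3$ outside the span of $\operatorname{Re}z$ and $\operatorname{Im}z$, and write
\[
\eta_t:=\sum e_i\omega_i=a_t\,\omega_{J,t}+\operatorname{Re}(f_t\Omega).
\]
The coefficients $a_t$ and $f_t$ are continuous functions of $u$, and $a_t$ never vanishes. Changing the sign of $e$ if necessary, we have $a_t\geq c$ and $|f_t|\leq C$. As $\eta_t$ is cohomologous to $\eta_0$,
\[
\int_X\eta_0\wedge\eta_0=\int_X\eta_t\wedge\eta_0\geq c\int_X\omega_{J,t}\wedge\omega_{J,0}-C.
\]
Both metrics are $J$-Hermitian, so this says that $\int_X\tr_{g_0}g_t\,\mu_0\leq C$.

Since $|dv|_{g_0}^2\leq(\tr_{g_0}g_t)|dv|_{g_t}^2\leq\tr_{g_0}g_t$ almost everywhere, we obtain $\int_X|dv|_{g_0}\mu_0\leq C$. The $L^1$ Poincar\'e inequality of the fixed metric $g_0$ completes the proof.
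\end{proof}

\subsection{Diameter and volume estimates}
We recall the comparison theorems of Petersen and Wei \cite[Lemma 2.2 and Theorem 1.1]{PW}, in dimension four and with exponent four. Let $r$ be the distance from a point $x$ of a closed Riemannian 4-manifold, and let $\psi=(\Delta r-3/r)_+$ away from the cut locus. Then, with an absolute constant $C$,
\begin{equation}\label{PW1}
\Delta r\leq\frac3r+\psi\ \text{ as distributions},\qquad \|\psi\|_8^8\leq C\|\Ric\|_4^4,
\end{equation}
and for $0<\rho\leq D$,
\begin{equation}\label{PW2}
\left(\frac{\Vol B(x,D)}{D^4}\right)^{1/8}-\left(\frac{\Vol B(x,\rho)}{\rho^4}\right)^{1/8}\leq CD^{1/2}\|\Ric\|_4^{1/2}.
\end{equation}

\begin{proposition}\label{prop:noncollapse}
There are $t_0,D,\kappa>0$ such that, for all $t\geq t_0$, the diameter of $g(t)$ is less than $D$ and
\[
\Vol B(x,\rho)\geq\kappa\rho^4\qquad\text{for all }x\in X\text{ and }0<\rho\leq D.
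\]
\end{proposition}

\begin{proof}
We adapt the argument of Calabi and Yau for linear volume growth \cite{Yau}. Let $L=4C_1/\cV(0)$, fix $x$, and apply Lemma \ref{lem:poincare} to $r$. By Chebyshev's inequality, an annulus $\{s\leq r\leq s+2L\}$ has volume at least $\frac34\cV(t)$ for some $s\in\R$.

Suppose that $s\geq40L$. Let $\zeta$ be the piecewise linear function which rises from $0$ to $1$ on $[s/2,s]$, falls back to $0$ on $[s,s+2L]$, and vanishes elsewhere. Testing \eqref{PW1} against $\zeta(r)$ gives
\[
\Big(\frac3{8L}-\frac2s\Big)\cV(t)\leq-\int_X\zeta'(r)\,\mu\leq\frac6s\,\cV(t)+\|\psi\|_1.
\]
Thus $\frac3{8L}\leq\frac1{5L}+\|\psi\|_1/\cV(0)$. By \eqref{PW1} and Proposition \ref{prop:Ric}, $\|\psi\|_1\to0$ as $t\to\infty$, uniformly in $x$. So this is impossible for large $t$.

For large $t$, every ball of radius $42L$ therefore contains three quarters of the volume. Any two such balls meet, so the diameter is less than $D=85L$. Then $\Vol B(x,D)\geq\cV(0)$, and \eqref{PW2} together with Proposition \ref{prop:Ric} gives the lower bound on the volume of balls.
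\end{proof}

\subsection{Curvature estimates}
Let $\mathbf{Rm}$ be the curvature of $g_\phi$, let $\bT=-\frac12d^*\phi$ be the torsion, and put
\[
\Lambda=\big(|\mathbf{Rm}|^2+|\n\bT|^2\big)^{1/2},
\]
a function on $X\times[0,\infty)$. Lotay and Wei \cite{LW} proved the following derivative estimates for the Laplacian flow on a compact 7-manifold. If $\Lambda\leq K$ during $[t-1/K,t]$, then at time $t$
\[
|\n^k\mathbf{Rm}|+|\n^{k+1}\bT|\leq C_kK^{1+k/2}\qquad\text{for all }k.
\]

\begin{lemma}\label{lem:shi}
Suppose $K\geq1$ and $\Lambda\leq K$ on $X\times[t-1/K,t]$. For the triple $K\uo(t)$, whose metric is $Kg(t)$, all covariant derivatives of the curvature, of the triple and of $Q$ are bounded independently of $t$ and $K$.
\end{lemma}

\begin{proof}
After rescaling the coordinates $\theta^i$, the $\GG_2$-structure of $K\uo$ is locally $K^{3/2}\phi$. Its torsion is bounded by Lemma \ref{lem:grad}. By the estimates just quoted, all derivatives of its curvature and torsion are bounded, and hence so are all derivatives of the 3-form.

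The coordinate fields $\partial_i$ on the torus are Killing. They have bounded length, and their first derivatives are bounded by $C|dQ|$. The identity $\n^2\partial_i=\mathbf{Rm}*\partial_i$ then bounds all their derivatives. The slices $X\times\{\mathrm{pt}\}$ are totally geodesic, and on them $\omega_i=-\iota_{\partial_i}\phi$ and $Q_{ij}=g_\phi(\partial_i,\partial_j)$. The lemma follows by restriction.
\end{proof}

To bound $\Lambda$ we use the blow-up argument which Fine and Yao \cite{FY1} devised for finite time. Proposition \ref{prop:noncollapse} and Lemma \ref{lem:L2} allow us to run it at infinite time.

\begin{proposition}\label{prop:curv}
The function $\Lambda$ is bounded on $X\times[0,\infty)$.
\end{proposition}

\begin{proof}
If not, there are points $(x_k,t_k)$ with $t_k\to\infty$ and
\[
K_k:=\Lambda(x_k,t_k)=\max_{X\times[0,t_k]}\Lambda\longrightarrow\infty.
\]
By Lemma \ref{lem:shi} and Proposition \ref{prop:noncollapse}, a subsequence of $(X,K_k\uo(t_k),x_k)$ converges smoothly, in the pointed Cheeger--Gromov sense, to a complete hypersymplectic manifold $(\hat X,\hat{\uo},\hat x)$. The limit has Euclidean volume growth, and its curvature is square integrable by Lemma \ref{lem:L2} and scale invariance.

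By Lemmas \ref{lem:grad} and \ref{lem:pointwise}, the limit triple is parallel. Hence $\hat X$ is hyperk\"ahler, and the associated $\GG_2$-structure is a torsion-free product. Since $\Lambda(\hat x)=1$, the manifold $\hat X$ is not flat.

A complete Ricci-flat 4-manifold with Euclidean volume growth and square integrable curvature is ALE \cite{BKN}. By Kronheimer's classification \cite{Kron}, a non-flat ALE hyperk\"ahler 4-manifold contains an embedded sphere $\Sigma$ with $\Sigma\cdot\Sigma=-2$ and $\int_\Sigma\hat{\uo}\neq0$. For large $k$ we obtain spheres $\Sigma_k\subset X$ with
\[
\Sigma_k\cdot\Sigma_k=-2,\qquad K_k\int_{\Sigma_k}\uo(t_k)\longrightarrow\int_\Sigma\hat{\uo}\neq0.
\]
The periods $\ip{[\uo]}{[\Sigma_k]}\in\R^3$ are therefore non-zero and tend to zero.

The surface $(X,J)$ has trivial canonical bundle, so it is a torus, a K3 surface or a Kodaira surface, and $b^+(X)\leq3$. The classes $[\omega_i]$ span a positive definite 3-dimensional subspace of $H^2(X;\R)$, whose orthogonal complement is then negative definite. It follows that the classes of square $-2$ with bounded periods form a bounded set, which contains only finitely many integral classes. So the periods of the $\Sigma_k$ take finitely many values, a contradiction.
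\end{proof}

\subsection{Convergence}

\begin{proposition}\label{prop:conv}
As $t\to\infty$, the triple $\uo(t)$ converges exponentially fast in every $C^k$ norm to a hyperk\"ahler triple.
\end{proposition}

\begin{proof}
For large $t$, Propositions \ref{prop:noncollapse} and \ref{prop:curv} and Lemma \ref{lem:shi} bound the diameter from above and the injectivity radius from below. They also bound all derivatives of the curvature, of $\uo$ and of $Q$, and hence all derivatives of $u$. In particular the Sobolev constants are uniform, and the first non-zero eigenvalue of $-\Delta$ is at least some $\lambda>0$.

From \eqref{bochner}, $\partial_t\mu=\frac13\cT\mu$ and $\|w\|_2^2\geq\lambda\|du\|_2^2$, we obtain
\[
\frac{d}{dt}\|du\|_2^2\leq-\tfrac12\|w\|_2^2+C\e^2\|du\|_2^2\leq\Big(-\frac\lambda2+C\e^2\Big)\|du\|_2^2.
\]
So $\|du\|_2$ decays exponentially. By interpolation with the uniform bounds on higher derivatives, and by the Sobolev inequality, $\sup_X|\n^kdu|$ decays exponentially for every $k$.

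By Lemma \ref{lem:heat}, the same is then true of $\sup_X|\n^k\partial_t\uo|$ and $\sup_X|\n^k\partial_tg|$. Integrating in time as in \cite[\S\S14, 17]{Ham}, we see that the metrics $g(t)$ are uniformly equivalent and that $g(t)$ and $\uo(t)$ converge exponentially in every $C^k$ norm. The limit triple is closed and has $du=0$. Its matrix $Q$ is therefore constant and positive definite, so it is hyperk\"ahler.
\end{proof}

\appendix
\section{Evolution of $Q$ and $g$}\label{app}

Equations \eqref{evolQ}--\eqref{P} are due to Fine and Yao \cite{FY1}. The sign in Lemma \ref{lem:grad} depends on the last coefficient in \eqref{P}, and this coefficient is printed as $\frac23$ in \cite[\S3.1]{FY2}, so we include the derivation.

Along the Laplacian flow \cite[(3.6)]{LW},
\[
\partial_t(g_\phi)_{ab}=-2\,\mathbf{Ric}_{ab}-\tfrac23|\bT|^2(g_\phi)_{ab}+4\,\bT_{ac}\bT_b{}^c,
\]
where $|\bT|^2=\bT_{ab}\bT^{ab}$ is the tensor norm. For the structure \eqref{phi} we have $\bT=\pm\frac12\,d\theta^i\wedge\tau_i$. Hence $|\bT|^2=\frac12\cT$, and $4\,\bT_{ac}\bT_b{}^c$ equals $\ip{\tau_i}{\tau_j}$ on the torus and $Q^{ij}\tau_i\otimes\tau_j$ on $X$. By \cite[\S3.2]{FY1}, the Ricci tensor of $g_\phi$ equals
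\[
-\tfrac12\big(\Delta Q_{ij}-Q^{kl}\ip{dQ_{ik}}{dQ_{lj}}\big)\quad\text{and}\quad\Ric-\tfrac14\tr(Q^{-1}dQ\otimes Q^{-1}dQ)
\]
on the torus and on $X$ respectively. Taking the two blocks of the evolution equation gives \eqref{evolQ}--\eqref{P}.

The scalar curvature of $g_\phi$ is $-|\bT|^2=-\frac12\cT$, so the trace of \eqref{evolg} gives
\[
\partial_t\mu=\big(\tfrac12+\tfrac12-\tfrac23\big)\cT\mu=\tfrac13\cT\mu,
\]
in agreement with Bryant's formula for the volume form \cite{Bryant}. No other value of the last coefficient in \eqref{P} is consistent with that formula.

\end{document}
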